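\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\title{Canonical forms for Pl\"ucker-nonnegative flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

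\begin{abstract}
Bloch and Karp showed that the Pl\"ucker-nonnegative part of a type $A$ partial flag variety equals Lusztig's totally nonnegative part only when the ranks are consecutive. Lusztig's space is a positive geometry, but it is the other space which underlies loop amplituhedra, and Arkani-Hamed, Bai, and Lam (2017) left open whether it has a canonical form. We prove that the Pl\"ucker-nonnegative part of $\Fl_{k,l;n}$ is a positive geometry in the Hodge-theoretic sense of Brown and Dupont whenever one of $k$, $l-k$, $n-l$ is at most $2$. This includes the one-loop Grassmannians $\Fl_{k,k+2;n}$ and the spinor-helicity varieties $\Fl_{2,n-2;n}$. We also construct the canonical form for flags of any length with rank gaps at most $2$, by identifying the dual amplituhedron for $m=2$ with an amplituhedron. This method is optimal: for every $m\ge3$, some dual amplituhedra have a Calabi--Yau face and no canonical form. Finally, we show that a gap of at least $4$ between adjacent ranks in $[2,n-2]$ always violates the original recursive axioms of a positive geometry.
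\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\noindent A \emph{positive geometry} is a semialgebraic set equipped with a \emph{canonical form}, a logarithmic differential form whose residues are the canonical forms of its boundary components. The notion was introduced by Arkani-Hamed, Bai, and Lam \cite{ABL} to explain how amplituhedra \cite{AT} encode scattering amplitudes, and total positivity supplies its basic examples. In this paper we study canonical forms for the notion of positivity in flag varieties which is used at loop level.

For $K\subseteq\{1,\dots,n-1\}$, let $\Fl_{K;n}$ be the variety of flags in $\C^n$ with one subspace of each dimension in $K$. Its \emph{Pl\"ucker-nonnegative part} $\Fl_{K;n}^{\Delta\ge0}$ consists of the real flags whose Pl\"ucker coordinates are all nonnegative. Bloch and Karp \cite{BK} proved that it equals Lusztig's totally nonnegative part \cite{Lus94,Lus98} precisely when $K$ is an interval. They also showed that Lusztig's space lacks the cyclic symmetry which loop amplituhedra require. Lusztig's space is a positive geometry \cite{Lam}. The spaces $\Fl_{k,l;n}^{\Delta\ge0}$ are the $1$-loop members of the family of \emph{loop Grassmannians}, for which the existence of a canonical form is recorded as unknown in \cite[Section 6.4]{ABL}. The physical case is $l=k+2$.

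Two definitions of a positive geometry are in use. The original one is recursive, and we call spaces satisfying it \emph{recursive positive geometries}. The other is due to Brown and Dupont \cite{BD}. It asks that the boundary lie in a subvariety $Y$ of the ambient variety $X$ such that $(X,Y)$ is a \emph{genus zero pair}, which is a condition on Hodge numbers. We say that a space \emph{has a canonical form} if its own homology class satisfies this condition. See Section \ref{sec_forms} for precise definitions.

\subsection{Two-step flag varieties}
A \emph{cyclic Bruhat stratum} of $\Fl_{k,l;n}$ is the set of flags $V\subset W$ such that $V$ and $W$ lie in prescribed open positroid varieties. The open stratum is the complement of the divisor $Y$ on which some cyclically consecutive Pl\"ucker coordinate of $V$ or $W$ vanishes. The boundary of $\Fl_{k,l;n}^{\Delta\ge0}$ lies in $Y$.

\begin{thm}\label{two_step}
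Let $1\le k<l\le n-1$, and suppose that $\min(k,\,l-k,\,n-l)\le2$.
\begin{enumerate}
\item Every cyclic Bruhat stratum of $\Fl_{k,l;n}$ is paved by complements of real hyperplane arrangements. Every matroid stratum of $\Fl_{k,l;n}^{\Delta\ge0}$ is a finite disjoint union of chambers of these arrangements.
\item The cohomology of $\Fl_{k,l;n}\setminus Y$ is mixed Tate. Hence $(\Fl_{k,l;n},Y)$ is a genus zero pair, and $\Fl_{k,l;n}^{\Delta\ge0}$ is a positive geometry in the sense of Brown and Dupont. Its canonical form is nonzero.
\end{enumerate}
\end{thm}

The proof rests on two observations. The twist map of Muller and Speyer \cite{MS} exchanges the roles of $k$ and $l-k$. When $k=2$, the parameters of a network for $W$ can be traded for a configuration of points on $\PP^1$.

\subsection{Longer flags}
A \emph{tile} is a region with a birational parametrization by a positive orthant. A tiling expresses a canonical form as a sum of products of $d\log$'s, as the BCFW recursion does for amplituhedra.

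\begin{thm}\label{tiling}
Suppose that adjacent elements of $K\cap[2,n-2]$ differ by at most $2$. Then $\Fl_{K;n}^{\Delta\ge0}$ has a tiling, and it has a nonzero canonical form.
\end{thm}

The tiling is explicit. For $\Fl_{k,k+2;n}^{\Delta\ge0}$ it has $\binom{n-2}{k}$ tiles, and the resulting formula is \eqref{one_loop_form}.

\subsection{Dual amplituhedra}
We prove Theorem \ref{tiling} by forgetting one subspace at a time. For a totally positive subspace $W\subset\R^n$ of dimension $k+m$, let $\D_k(W)$ be the closure of the set of totally positive $k$-dimensional subspaces of $W$. This is the \emph{dual amplituhedron} proposed by Arkani-Hamed, Thomas, and Trnka \cite[Section 13]{ATT}. We find the exact range of $m$ in which it always has a canonical form.

\begin{thm}\label{dual}
Let $W$ denote a totally positive subspace of $\R^n$ of dimension $k+m<n$.
\begin{enumerate}
\item If $m=1$, then $\D_k(W)$ is a simplex. If $m=2$, then $\D_k(W)$ is the amplituhedron $\A_{n,k,2}$ whose external data is the twist of $W$. In both cases it has a canonical form.
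\item If $m\ge3$, $k\ge m^2$, and $n\ge(k+1)(m+1)$, then for all $W$ in a nonempty open set, $\D_k(W)$ has no canonical form and is not a recursive positive geometry.
\end{enumerate}
\end{thm}

In part (ii), which includes the physical value $m=4$, the obstruction is a face lying on a Calabi--Yau variety.

\subsection{The recursive definition}
For most $K$, the space $\Fl_{K;n}^{\Delta\ge0}$ is not a positive geometry in the original sense.

\begin{thm}\label{recursive}
Suppose that two adjacent elements of $K\cap[2,n-2]$ differ by at least $4$. Then $\Fl_{K;n}^{\Delta\ge0}$ is not a recursive positive geometry.
\end{thm}

In particular, for $n\ge8$ the space $\Fl_{2,n-2;n}^{\Delta\ge0}$ satisfies the definition of Brown and Dupont, but not the recursive one.

\subsection{History}
Bai, He, and Lam \cite{BHL} studied $\Fl_{1,3;n}^{\Delta\ge0}$ in detail, and proposed measures on cells of $\Fl_{k,k+2;n}$ for general $k$. Work following \cite{BK} includes the study of flag positroids \cite{BEW}, the comparison of the two notions of positivity in classical types \cite{BBEG}, and flag amplituhedra \cite{BKX}. The variety $\Fl_{2,n-2;n}$ is the spinor-helicity variety of \cite{EPS}.

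Mazzucchelli and Pratt \cite[Section 7.2]{MP} showed that for $k=m=2$ the dual amplituhedron is the amplituhedron of the twisted data; Theorem \ref{dual}(i) extends this to all $k$. Koefler, Pavlov, and Sinn proved that the $m=2$ amplituhedron is a positive geometry \cite{KPS2}, and that for $k\ge3$ and large $n$ it does \emph{not} give a genus zero pair \cite{KPS1}. So Theorem \ref{two_step}(ii) cannot be proved fiber by fiber.

Galashin and Lam \cite{GL} used a twist map to exchange two parameters of the amplituhedron, much as we do for flags. Placing vectors on a network is the viewpoint of \cite{AGPR}. The obstruction in Theorem \ref{recursive} is an \emph{internal boundary}, which Dian, Heslop, and Stewart \cite{DHS} discovered in amplituhedra with at least two loops.

\subsection{Further directions}
Our results do not give a full classification. We do not know whether $\Fl_{k,l;n}^{\Delta\ge0}$ has a canonical form when $k$, $l-k$, and $n-l$ are all at least $3$; Theorem \ref{dual}(ii) concerns the fibers, not the total space. We also do not decide whether the recursive axioms hold for gaps $2$ and $3$, and we do not treat loop Grassmannians with two or more loops.

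\subsection{Outline}
Section \ref{sec_background} contains background. Section \ref{sec_faces} realizes smaller flag varieties as faces of larger ones. We prove Theorem \ref{two_step} in Section \ref{sec_two_step}, Theorems \ref{tiling} and \ref{dual}(i) in Section \ref{sec_tiling}, Theorem \ref{dual}(ii) in Section \ref{sec_dual}, and Theorem \ref{recursive} in Section \ref{sec_recursive}.

\section{Background}\label{sec_background}

\subsection{Notation}
Varieties are complex varieties defined over $\R$. We write $[n]:=\{1,\dots,n\}$, and $J_{a,k}:=\{a,\dots,a+k-1\}$ for a cyclic interval, read modulo $n$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and $z_1,\dots,z_n$ the dual basis. For $V\in\Gr_{k,n}$ and $J\subseteq[n]$, let $\rk_V(J)$ be the rank of the functionals $z_j|_V$ ($j\in J$), and let $N_V(J)\subseteq V$ be their common kernel. We write $\Delta_I$ for Pl\"ucker coordinates. The sets $\Fl_{K;n}^{\Delta>0}$ and $\Gr_{k,n}^{>0}$ are defined by their positivity, and $\Gr_{k,n}^{\ge0}$ by their nonnegativity.

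\begin{lem}[{\cite[Sections 2, 3, and 5]{BK}}]\label{basics}\leavevmode
\begin{enumerate}
\item The set $\Fl_{K;n}^{\Delta>0}$ is connected. It is the interior of $\Fl_{K;n}^{\Delta\ge0}$, and is dense in it.
\item For $1\le k\le n-1$, every element of $\Gr_{k,n}^{>0}$ contains an element of $\Gr_{k-1,n}^{>0}$ and lies in an element of $\Gr_{k+1,n}^{>0}$.
\item Let $V^\perp$ be the orthogonal complement for the pairing $\sum_i(-1)^{i-1}v_iu_i$. Then $\Delta_I(V)=\Delta_{[n]\setminus I}(V^\perp)$ for all $I$.
\end{enumerate}
\end{lem}

Since $\Fl_{K;n}^{\Delta>0}$ lies in an affine chart it is orientable, and we fix one of its two orientations. We orient $\D_k(W)$ using the affine chart $\Delta_{[k]}\ne0$ of the Grassmannian $\Gr_k(W)$.

\subsection{Positroid varieties}
The \emph{open positroid varieties} \cite{KLS} are the level sets of the functions $V\mapsto\rk_V(J)$, where $J$ ranges over cyclic intervals. They are permuted by $\perp$. The dense one is defined by $\Delta_{J_{a,k}}\ne0$ for all $a$.

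\begin{thm}[\cite{Rie,Pos,KLS}]\label{positroids}
Let $\Pi\subseteq\Gr_{k,n}$ be an open positroid variety. Then the \emph{positroid cell} $\Pi\cap\Gr_{k,n}^{\ge0}$ is a connected component of $\Pi(\R)$, and is Zariski dense in $\Pi$. The closure of $\Pi$ is irreducible, and is cut out by Pl\"ucker coordinates. The positroid cells are the matroid strata of $\Gr_{k,n}^{\ge0}$, and one lies in the closure of another if and only if its bases are among those of the other.
\end{thm}

We call a finite partition of a variety into locally closed subvarieties a \emph{paving} if the parts can be ordered so that every initial union is closed.

\begin{thm}[Marsh and Rietsch {\cite[Proposition 5.2]{MR}}]\label{deodhar}
Every open positroid variety in $\Gr_{l,n}$ has a paving in which each part is the isomorphic image of some $(\C^\times)^a\times\C^b$ under a map
$$
t\mapsto g(t)\cdot\spn(e_1,\dots,e_l).
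$$
Here $g(t)$ is a product of signed permutation matrices and elementary matrices $1+t_jE_{p,q}$, in which each coordinate $t_j$ occurs once.
\end{thm}

This is the Deodhar decomposition of an open Richardson variety which projects isomorphically onto the positroid variety \cite[Section 5]{KLS}. Its parts are defined by prescribing the opposite Schubert cells which contain the images of a flag under finitely many morphisms, so they form a paving.

\begin{defn}\label{defn_twist}
Let $W\in\Gr_{l,n}$ and $a\in[n]$. If $z_a|_W=0$, set $w_a:=0$. Otherwise, let $I_a$ index the lexicographically first basis of $W^*$ among $z_a,z_{a+1},\dots,z_{a-1}$, and define $w_a\in W$ by $z_a(w_a)=1$ and $z_i(w_a)=0$ for $i\in I_a\setminus\{a\}$. The \emph{twist} $\tau(W)$ is the image of
$$
\theta_W:W^*\to\C^n,\qquad\varphi\mapsto(\varphi(w_1),\dots,\varphi(w_n)).
$$
\end{defn}

\begin{thm}[Muller and Speyer {\cite[Section 6]{MS}}]\label{twist}
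On each open positroid variety, the vectors $w_a$ are regular functions of $W$, and $\tau$ is an automorphism.
\end{thm}

\subsection{Canonical forms}\label{sec_forms}
Let $X$ be an irreducible projective variety of dimension $d$. A \emph{chain} $\sigma$ on $X$ is an integer combination of oriented open semialgebraic subsets of the smooth real locus, modulo sets of smaller dimension. If $U\subseteq X$ is smooth, Zariski open, and disjoint from the boundaries of these sets, then $\sigma$ has a class in the Borel--Moore homology group
$$
H_d^{\mathrm{BM}}(U)=H_d(X,X\setminus U)\cong H^d(U)(d).
$$
This group carries a mixed Hodge structure with types $(-p,-q)$, where $p,q\ge0$. The step $F^0$ of its Hodge filtration is the space of logarithmic $d$-forms on $U$ \cite{BD}. A substructure $N$ has \emph{genus zero} if $h^{-p,0}(N)=0$ for all $p>0$. In this case $F^0N_\C\to\operatorname{gr}^W_0N_\C$ is an isomorphism.

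\begin{defn}\label{defn_form}
The chain $\sigma$ \emph{has a canonical form} if for some $U$, its class lies in a substructure $N$ of genus zero. Then $\Omega(\sigma)$ is the element of $F^0N_\C$ with the same image as $\sigma$ in $\operatorname{gr}^W_0N_\C$.
\end{defn}

The pair $(X,X\setminus U)$ has \emph{genus zero} if all of $H_d^{\mathrm{BM}}(U)$ does, which holds in particular if this group is mixed Tate. Then $\Omega(\sigma)$ is the form of Brown and Dupont, whose normalization we adopt: $\Omega(\R_{>0}^d)=\pm\,d\log t_1\wedge\dots\wedge d\log t_d$.

A \emph{tile} is the image of $\R_{>0}^d$ under a real birational map $\C^d\dashrightarrow X$ which is regular on $\R_{>0}^d$ and maps it diffeomorphically onto an open set. A \emph{tiling} of a semialgebraic set is a finite collection of disjoint tiles contained in it, with dense union. For example, $\Gr_{k,n}^{>0}$ is a single tile \cite{MR,Pos}.

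\begin{lem}\label{forms}\leavevmode
\begin{enumerate}
\item The form $\Omega(\sigma)$ is well defined, additive, and birationally invariant. In particular, an oriented set with a tiling has a canonical form, which is the signed sum of the $d\log$ forms of its tiles.
\item Suppose that $\sigma$ has a canonical form, and let $C$ be a prime divisor not contained in the singular locus of $X$. Then the boundary $\partial_C\sigma$ of $\sigma$ along $C$ has a canonical form, and $\operatorname{Res}_C\Omega(\sigma)=\pm\Omega(\partial_C\sigma)$.
\item If $\sigma$ has a canonical form and $d>0$, then $\int_\sigma\omega=0$ for every holomorphic $d$-form $\omega$ on a resolution of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Sums and images of substructures of genus zero have genus zero. Restriction to a smaller $U$ is a morphism of mixed Hodge structures. So is the boundary map to the Borel--Moore homology of a dense open subset of $C$, and on $F^0$ this map is the residue (cf.\ \cite[Section 2]{BD}). This proves (i) and (ii).

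For (iii), we may assume that $X$ is smooth and that $Y:=X\setminus U$ has normal crossings. Then $\omega$ defines a class in $F^dH^d(X,Y)$. The quotient $N^\vee$ of $H^d(X,Y)$ has weights at most $d$ and no part of type $(d,0)$. Hence $F^dN^\vee=0$, and $\omega$ pairs to zero with $N$.
\end{proof}

\begin{eg}
Write an element of $\Fl_{1,3;4}$ as $\spn(x)\subset y^\perp$, and set $c_i:=x_iy_i$, so that $c_1+c_3=c_2+c_4$. The five functions $x_2/x_1$, $x_3/x_1$, $x_4/x_1$, $c_3/c_1$, $c_4/c_2$ exhibit $\Fl_{1,3;4}^{\Delta>0}$ as a single tile. The canonical form is the wedge product of their $d\log$'s.
\end{eg}

\begin{defn}[\cite{ABL,Lam}]\label{defn_recursive}
Let $X_{\ge0}\subseteq X(\R)$ be a semialgebraic set which is the closure of its interior, and suppose that this interior is an oriented manifold. For each irreducible component $C$ of the Zariski closure of its boundary, let $C_{\ge0}$ be the closure of the interior of $C\cap X_{\ge0}$ in $C(\R)$. We call $X_{\ge0}$ a \emph{recursive positive geometry} if the following hold:
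\begin{itemize}
\item each $C_{\ge0}$, with the orientation induced from $X_{\ge0}$, is a recursive positive geometry; and
\item there is a unique nonzero rational $d$-form whose only poles are simple poles along the divisors $C$, with residues the forms of the $C_{\ge0}$.
\end{itemize}
An oriented point has form $\pm1$. The varieties arising in the recursion, with their regions, are the \emph{faces} of $X_{\ge0}$.
\end{defn}

\section{Smaller flag varieties as faces}\label{sec_faces}

\noindent In this section we index flag varieties by block sizes. For nonnegative integers $b=(b_0,\dots,b_s)$ with sum $n$, let $X_b$ be the variety of flags $0=V_0\subseteq\dots\subseteq V_{s+1}=\C^n$ with $\dim(V_{j+1}/V_j)=b_j$. Let $X_b^{\ge0}$ and $X_b^{>0}$ be its Pl\"ucker-nonnegative and Pl\"ucker-positive parts. The construction below is a version of the lexicographic extension of oriented matroids.

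\begin{lem}\label{faces}
Let $b'$ be obtained from $b$ by subtracting $1$ from a positive entry.
\begin{enumerate}
\item If $X_b^{\ge0}$ is a recursive positive geometry, then so is $X_{b'}^{\ge0}$.
\item If $X_b^{\ge0}$ has a canonical form, then so does $X_{b'}^{\ge0}$, and up to sign the latter is an iterated residue of the former.
\end{enumerate}
In particular, if $X_b^{\ge0}$ has a canonical form, then this form is nonzero.
\end{lem}

\begin{proof}
Let $b_r$ be the entry which changes, and set $p:=\sum_{j<r}b_j$ and $q:=\sum_{j>r}b_j$. Given $u=(s_1,\dots,s_p,t_1,\dots,t_q)$, let
$$
z:=\sum_{i=1}^p(-1)^{i-1}s_iz_{n-i},\qquad x:=e_n+\sum_{i=1}^qt_ie_{n-i}.
$$
For a flag $V'\in X_{b'}$ in $\C^{n-1}$, define $V=\Phi(V',u)\in X_b$ by
$$
V_j:=\{v+z(v)x:v\in V_j'\}\quad(j\le r),\qquad V_j:=V_j'\oplus\spn(x)\quad(j>r).
$$
The map $\Phi(\cdot,0)$ is a closed embedding, and the preimage of $X_b^{\ge0}$ under it is $X_{b'}^{\ge0}$.

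Suppose that no Pl\"ucker coordinate of $V'$ vanishes. Then $x$ spans $V_{r+1}\cap\spn(e_{n-q},\dots,e_n)$, and projecting along $x$ recovers $V'$. We then recover $z|_{V_r'}$, and hence $s_1,\dots,s_p$. So $\Phi$ is injective on this open set. Since $\dim X_b=\dim X_{b'}+p+q$, it is an open embedding there.

Now let $V'\in X_{b'}^{>0}$. The Pl\"ucker coordinates $\Delta_I(V_j)$ are of three kinds.
\begin{itemize}
\item If $j\le r$ and $n\notin I$, or if $j>r$ and $n\in I$, then $\Delta_I(V_j)$ is positive at $u=0$.
\item If $j\le r$ and $n\in I$, then $\Delta_I(V_j)$ is the determinant on $V_j'$ of the functionals $z_a$ ($a\in I\setminus\{n\}$) followed by $z$. This is a linear form in the $s_i$. The first variable which occurs is $s_i$, where $i\ge1$ is minimal with $n-i\notin I$. Its coefficient is positive, because exactly $i-1$ elements of $I\setminus\{n\}$ exceed $n-i$.
\item If $j>r$ and $n\notin I$, then $\Delta_I(V_j)$ is a linear form in the $t_i$. The first variable which occurs is $t_{n-\max(I)}$, and its coefficient is positive.
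\end{itemize}
Taking $j=r$ and $j=r+1$, we see that every coordinate of $u$ is the first variable of one of these linear forms. Hence there is a continuous function $\epsilon>0$ on $X_{b'}^{>0}$ with the following property. Set $u_0:=1$. If $0<u_i<\epsilon u_{i-1}$ for $i<h$, $|u_h|<\epsilon u_{h-1}$, and $u_i=0$ for $i>h$, then $\Phi(V',u)\in X_b^{\ge0}$ if and only if $u_h\ge0$.

Let $C_h\subseteq X_b$ be the Zariski closure of the locus where $u_i=0$ for $i>h$. Let $L_h\subseteq C_h(\R)$ be the open set where $V'\in X_{b'}^{>0}$ and $0<u_i<\epsilon u_{i-1}$ for all $i\le h$. Near each point of $L_{h-1}$, the variety $C_h$ is smooth, and both $C_h\cap X_b^{\ge0}$ and the closure of $L_h$ are the half-space $u_h\ge0$. By descending induction on $h$, each $C_h$ is a face whose region contains $L_h$ and lies in $X_b^{\ge0}$. Likewise, the iterated boundary of $X_b^{\ge0}$ on $C_h$ is supported in $X_b^{\ge0}$ and has multiplicity $\pm1$ on $L_h$. Since $C_0=X_{b'}$ and $L_0=X_{b'}^{>0}$, this proves (i), and (ii) follows from Lemma \ref{forms}(ii). Repeating until $X_b$ is a point, we find an iterated residue equal to $\pm1$.
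\end{proof}

\section{Two-step flag varieties}\label{sec_two_step}

\noindent In this section we prove Theorem \ref{two_step}. For an open positroid variety $\Pi\subseteq\Gr_{l,n}$, let
$$
X_k(\Pi):=\{(V,W)\in\Fl_{k,l;n}:W\in\Pi\}.
$$

\begin{prop}\label{rank_two}
If $k\le2$, then $X_k(\Pi)$ has a paving such that each part is isomorphic over $\R$ to the complement of a real hyperplane arrangement, and the matroid of $V$ is constant on each part.
\end{prop}

\begin{proof}
It suffices to work over one part of the paving in Theorem \ref{deodhar}. A point over it is a pair $(t,V_0)$, where $V_0\subseteq\spn(e_1,\dots,e_l)$ and $V=g(t)V_0$. Represent $V_0$ by an $n\times k$ matrix with rows $u_1,\dots,u_n$, of which the last $n-l$ are zero, and apply the factors of $g(t)$ from right to left. Each elementary matrix creates one new row, and the other factors permute rows up to sign. After renumbering the parameters, we obtain vectors $u_1,\dots,u_N\in\C^k$ satisfying
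\begin{equation}\label{relation}
u_j=u_p\pm t_ju_q\qquad\text{for }n<j\le N,
\end{equation}
where the sign and the indices $p,q<j$ depend only on $j$. Up to sign, the rows of the matrix representing $V$ are a fixed selection of these vectors.

Partition the points according to the matroid $M$ of $u_1,\dots,u_N$. This is a paving by semicontinuity of rank, and $M$ determines the matroid of $V$. Fix a nonempty part. Choose a basis of $M$ among $u_1,\dots,u_l$, and use $\operatorname{GL}_k$ to make it the standard basis of $\C^k$. If $k=2$, then every parallel class of $M$ not meeting this basis spans the line through some $(1,x)$. These slopes $x$ are distinct and nonzero, and we take them as our first coordinates. (If $k=1$ there are no slopes.) The direction of every nonzero $u_j$ is now prescribed.

We go through $j=1,\dots,N$ in order, adding at most one coordinate at each step, so that $u_j$ and $t_j$ become regular functions of the coordinates. If $j\le n$ and $u_j$ is neither zero nor in the chosen basis, we add its scale, which ranges over $\C^\times$. If $j>n$, then $M$ places \eqref{relation} in one of the following cases.
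\begin{itemize}
\item The vectors $u_p$ and $u_q$ are independent. Then $u_j$ is nonzero and not parallel to $u_q$, so exactly one value of $t_j$ gives $u_j$ its prescribed direction. This value is zero precisely when $u_j$ is parallel to $u_p$, which is decided by $M$. We add no coordinate.
\item We have $u_q=0$. Then $u_j=u_p$, and we add the coordinate $t_j$, which ranges over $\C$ or $\C^\times$.
\item We have $u_q\ne0$ and $u_p=\rho u_q$. Then $\rho$ is either identically zero or an invertible function of the earlier coordinates, and we consider $t_j$ or $t_j/\rho$, respectively. The only conditions are whether $u_j$ vanishes, and possibly that $t_j\ne0$. They either fix the value of this quantity, or exclude some of the values $0,\pm1$. In the latter case we add it as a coordinate.
\end{itemize}
The range of each new coordinate does not depend on the earlier ones. Every choice of coordinates puts each $u_j$ in its prescribed parallel class, and so gives the matroid $M$. Conversely, the coordinates are regular functions on the part. Hence the part is the product of a space of distinct nonzero slopes and of lines punctured at real points.
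\end{proof}

We now use the twist to pass from a subspace of small codimension to one of small dimension.

\begin{lem}\label{spanning}
Let $J$ be a cyclic interval. There is a set $A_J\subseteq[n]$ such that for all $W\in\Pi$, the vectors $w_a$ ($a\in A_J$) form a basis of $N_W(J)$.
\end{lem}

\begin{proof}
Let $c$ be the last element of $J$. Enlarge $J$ to $[n]$ by adding one element at a time on the left. Adding $a$ decreases the dimension of the common kernel (by one) exactly when $z_a\notin\spn(z_{a+1},\dots,z_c)$ in $W^*$. Let $A_J$ be the set of such $a$; it depends only on $\Pi$.

Let $a\in A_J$, and let $i$ be one of $a+1,\dots,c$. Then $z_i$ is a combination of the $z_h$ with $h\in I_a\cap\{a,\dots,i\}$. The coefficient of $z_a$ is zero since $a\in A_J$, and so $z_i(w_a)=0$. As $z_a(w_a)=1$, the vector $w_a$ lies in the kernel before $a$ is added and not afterward. The claim follows.
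\end{proof}

\begin{prop}\label{exchange}
The map $(V,W)\mapsto(V',\tau(W))$, where $V':=\theta_W(\Ann V)$, is an isomorphism $X_k(\Pi)\to X_{l-k}(\Pi)$ defined over $\R$. For every cyclic interval $J$, we have
$$
\rk_V(J)=k-|A_J|+\rk_{V'}(A_J).
$$
\end{prop}

\begin{proof}
By Theorem \ref{twist}, the map $\theta_W:W^*\to\tau(W)$ is an isomorphism depending regularly on $W$, and $\tau$ is an automorphism of $\Pi$. This gives the first claim. The number $\rk_{V'}(A_J)$ is the dimension of the span of the images in $W/V$ of the $w_a$ with $a\in A_J$. By Lemma \ref{spanning}, it equals $|A_J|-\dim N_V(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two_step}]
(i) Applying $\perp$ exchanges $k$ and $n-l$, so we may assume that $k\le2$ or $l-k\le2$. In the first case we use the paving of Proposition \ref{rank_two}. In the second case we pull back the paving of $X_{l-k}(\Pi)$ using Proposition \ref{exchange}. Either way, the open positroid variety containing $V$ is constant on each part. So every cyclic Bruhat stratum is a union of parts.

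By Theorem \ref{positroids}, a matroid stratum of $\Fl_{k,l;n}^{\Delta\ge0}$ is open and closed in the real locus of a cyclic Bruhat stratum. It is therefore a union of connected components of the real loci of the parts, that is, of chambers.

(ii) The cohomology of a hyperplane arrangement complement is mixed Tate \cite{Sha}, and so is its compactly supported cohomology, by Poincar\'e duality. By (i) and the long exact sequences of the paving, $H_c^*(\Fl_{k,l;n}\setminus Y)$ is mixed Tate. Hence so are $H^*(\Fl_{k,l;n}\setminus Y)$ and $H_*(\Fl_{k,l;n},Y)$. By Theorem \ref{positroids}, a nonnegative flag outside $Y$ is positive, so $Y$ contains the boundary of $\Fl_{k,l;n}^{\Delta\ge0}$. The canonical form is nonzero by Lemma \ref{faces}.
\end{proof}

\begin{rmk}
When $\Pi$ is dense, the set $A_{J_{a,k}}$ is a cyclic interval of size $l-k$; see \eqref{window}. So Proposition \ref{exchange} and $\perp$ show that for all $k$, $l$, and $n$, the variety $\Fl_{k,l;n}\setminus Y$ depends up to isomorphism only on the multiset $\{k,l-k,n-l\}$.
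\end{rmk}

\section{Tilings}\label{sec_tiling}

\noindent In this section we prove Theorems \ref{dual}(i) and \ref{tiling}. Let $W\in\Gr_{k+m,n}^{>0}$, where $k+m<n$, and let $\D_k^{>0}(W)$ be the set of totally positive elements of $\Gr_k(W)$. The vector $w_a$ vanishes on $J_{a+1,k+m-1}$, so
\begin{equation}\label{window}
N_W(J_{a,k})=\spn(w_{a-m},\dots,w_{a-1}).
\end{equation}
Thus for $V\subset W$, we have $\Delta_{J_{a,k}}(V)\ne0$ if and only if $w_{a-m},\dots,w_{a-1}$ give a basis of $W/V$.

We will use the cyclically symmetric points of the Grassmannian (see \cite{Kar}). For $1\le d<n$, let $E_d\subset\R^n$ be the span of the vectors $(\cos(2\pi ja/n))_{a=1}^n$ and $(\sin(2\pi ja/n))_{a=1}^n$, for nonnegative $j\in\{\frac{d-1}2,\frac{d-3}2,\dots\}$. Then $E_d\in\Gr_{d,n}^{>0}$. The signed shift $S(v):=((-1)^{d-1}v_n,v_1,\dots,v_{n-1})$ preserves $E_d$, and its eigenvalues there are the numbers $e^{\pm2\pi\mathrm{i}j/n}$. For $W=E_d$ we have $w_a=S^{a-1}w_1$, whence $\tau(E_d)=E_d$. By Theorems \ref{positroids} and \ref{twist}, we recover the known fact that $\tau$ preserves $\Gr_{d,n}^{>0}$.

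\begin{prop}\label{gap_one}
Let $m=1$, and let $B_j:=J_{n-k+j+1,k}$ for $0\le j\le k$. Then the map $V\mapsto(\Delta_{B_0}(V):\dots:\Delta_{B_k}(V))$ is an isomorphism $\Gr_k(W)\to\PP^k$ taking $\D_k^{>0}(W)$ onto the positive orthant.
\end{prop}

\begin{proof}
Write $V=\ker(\varphi)$ with $\varphi\in W^*$, so that $\Delta_I(V)=\det(z_I,\varphi)$. For $a:=n-k+j$, the functionals indexed by $B_j$ vanish on $w_a$. Hence $\Delta_{B_j}(V)=\varphi(w_a)\det(z_{B_j},z_a)$, and the last determinant has sign $(-1)^{k-j}$. So the map is a linear isomorphism, and the orthant is the set where $\varphi(w_{n-k}),\dots,\varphi(w_n)$ alternate in sign.

A nonzero vector in the totally positive space $\tau(W)$ has at most $k$ sign changes, even if its zero entries are assigned arbitrary signs \cite{GK}. So on the orthant no $\varphi(w_a)$ vanishes, and by \eqref{window} no $\Delta_{J_{a,k}}(V)$ vanishes. The orthant is connected and contains $\D_k^{>0}(W)$, which is nonempty by Lemma \ref{basics}(ii). By Theorem \ref{positroids}, the two sets are equal.
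\end{proof}

Now let $m=2$. The \emph{amplituhedron} $\A(W)\subseteq\Gr_k(W)$ with external data $w_1,\dots,w_n$ consists of the subspaces spanned by $\sum_aC_{1,a}w_a,\dots,\sum_aC_{k,a}w_a$, where $C$ is a $k\times n$ matrix representing a point of $\Gr_{k,n}^{\ge0}$. Write $\langle a,b\rangle$ for the determinant of the images of $w_a$ and $w_b$ in $W/V$. Let $\A^\circ(W)$ be the set of real $V$ such that, for one orientation of $W/V$, we have $\langle a,a+1\rangle>0$ for $1\le a<n$ and $(-1)^k\langle1,n\rangle>0$, and the sequence $\langle1,2\rangle,\dots,\langle1,n\rangle$ changes sign exactly $k$ times.

\begin{thm}[{\cite{ATT,BH}, \cite[Sections 4, 5, and 11]{PSW}}]\label{amplituhedron}
The amplituhedron $\A(W)$ is the closure of $\A^\circ(W)$. The set $\A^\circ(W)$ has a tiling indexed by the subsets $I=\{i_1<\dots<i_k\}\subseteq[2,n-1]$. The tile indexed by $I$ consists of the subspaces
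$$
\spn\big(w_1+(-1)^{j-1}(p_jw_{i_j}+q_jw_{i_j+1}):1\le j\le k\big),\qquad p_j,q_j>0,
$$
and the inverse of this parametrization is
$$
p_j=(-1)^j\frac{\langle1,i_j+1\rangle}{\langle i_j,i_j+1\rangle},\qquad q_j=(-1)^{j-1}\frac{\langle1,i_j\rangle}{\langle i_j,i_j+1\rangle}.
$$
\end{thm}

\begin{prop}\label{gap_two}
If $m=2$, then $\D_k^{>0}(W)=\A^\circ(W)$.
\end{prop}

\begin{proof}
We let $W$ vary. Let $\mathcal{U}$ be the set of real flags $(V,W)$ such that $W$ is totally positive and every $\Delta_{J_{a,k}}(V)$ is nonzero. By \eqref{window}, the latter condition says that $\langle a,a+1\rangle\ne0$ for all $a$ modulo $n$. By Lemma \ref{basics}(i) and Theorem \ref{positroids}, $\Fl_{k,k+2;n}^{\Delta>0}$ is a connected component of $\mathcal{U}$.

We claim that $\mathcal{B}:=\{(V,W):V\in\A^\circ(W)\}$ is also a connected component of $\mathcal{U}$. Suppose that $\langle a,a+1\rangle>0$ for $a<n$. Then the images of $w_1,\dots,w_n$ turn monotonically in $W/V$, through a total angle $\alpha$ which is not a multiple of $\pi$, and the number of sign changes is $\lfloor\alpha/\pi\rfloor$. Hence $\mathcal{B}$ is open and closed in $\mathcal{U}$. Next consider the flags obtained from $C\in\Gr_{k,n}^{>0}$ and $W\in\Gr_{k+2,n}^{>0}$. They form a connected set. It lies in $\mathcal{U}$, since by the Cauchy--Binet identity each $\langle a,a+1\rangle$ is a sum of nonzero terms of one sign. By Theorem \ref{amplituhedron}, it is a dense subset of $\mathcal{B}$. This proves the claim.

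It remains to find a point in both components. We take $(E_k,E_{k+2})$, which is Pl\"ucker positive. The shift $S$ acts on $E_{k+2}/E_k$ as a rotation through the angle $\vartheta:=(k+1)\pi/n$, so we may take $\langle a,b\rangle=\sin((b-a)\vartheta)$. Since $0<\vartheta<\pi$ and $k\pi<(n-1)\vartheta<(k+1)\pi$, this point lies in $\mathcal{B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}(i)]
This follows from Propositions \ref{gap_one} and \ref{gap_two}, Theorem \ref{amplituhedron}, and Lemma \ref{forms}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tiling}]
We construct a tiling by induction on $|K|$. If $|K|\le1$, there is a single tile. Otherwise, let $k<l$ be the two smallest elements of $K$. By hypothesis we have $l-k\le2$, $k=1$, or $K=\{k,n-1\}$. Applying $\perp$ reduces the last case to the second.

The fiber of $\Fl_{K;n}^{\Delta>0}\to\Fl_{K\setminus\{k\};n}^{\Delta>0}$ over a flag with smallest subspace $W$ is $\D_k^{>0}(W)$. It suffices to tile these fibers by parametrizations which depend rationally on $W$ and are valid for every totally positive $W$. Indeed, combining each of them with each tile of the base then gives a tiling of the total space.

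If $l-k\le2$, such parametrizations are given by Propositions \ref{gap_one} and \ref{gap_two} and Theorem \ref{amplituhedron}. If $k=1$, then $\D_1(W)$ is the polytope of nonnegative vectors in $\PP(W)$. Its face lattice depends only on the oriented matroid of $W$, and so is constant. Each vertex is spanned by a vector whose nonzero entries are Pl\"ucker coordinates of $W$, up to sign. Assign to each face the sum of the nonnegative vectors at its vertices, and take the resulting barycentric subdivision. Its open simplices form the required tiling.

The canonical form exists by Lemma \ref{forms}(i), and is nonzero by Lemma \ref{faces}.
\end{proof}

\begin{eg}
For the one-loop Grassmannian, the proof gives
\begin{equation}\label{one_loop_form}
\Omega(\Fl_{k,k+2;n}^{\Delta\ge0})=\Omega(\Gr_{k+2,n}^{\ge0})\wedge\sum_I\epsilon_I\bigwedge_{i\in I}d\log\frac{\langle1,i+1\rangle}{\langle i,i+1\rangle}\wedge d\log\frac{\langle1,i\rangle}{\langle i,i+1\rangle},
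\end{equation}
where $I$ ranges over the $k$-element subsets of $[2,n-1]$, and $\epsilon_I=\pm1$ records the orientation of the tile. By Theorem \ref{two_step}, the only poles are simple poles along $Y$. By Lemma \ref{forms}(i), the form is invariant up to sign under the signed cyclic shift.
\end{eg}

\section{Dual amplituhedra without a canonical form}\label{sec_dual}

\noindent In this section we prove Theorem \ref{dual}(ii). Let $m\ge3$, $k\ge m^2$, and $n\ge(k+1)(m+1)$. Set
$$
A:=A_1\cup A_2,\qquad A_1:=\{m,2m,\dots,km\},\qquad A_2:=\{n-k+1+jm:0\le j<m\}.
$$
Then $|A|=k+m$, we have $1\notin A$, and distinct elements of $A$ are at cyclic distance at least $m$. The interval $J_{a,k}$ lies in $[n-1]$ if $a\in A_1$, and contains $n$ if $a\in A_2$.

The subsets of size $k$ other than the $J_{a,k}$ ($a\in A$) are the bases of a positroid. Indeed, since no two elements of $A$ are adjacent, we obtain a Grassmann necklace from $(J_{a,k})_{a\in[n]}$ by replacing $a+k-1$ with $a+k$ in $J_{a,k}$ for each $a\in A$. By Oh's theorem \cite{Oh}, its positroid is as claimed. Let $P\subset\Gr_{k,n}^{\ge0}$ be the corresponding cell.

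\begin{lem}\label{deep_point}
There exist $V\in P$ and $W\in\Gr_{k+m,n}^{>0}$ with $V\subset W$.
\end{lem}

\begin{proof}
Take any $W_0\in\Gr_{k+3,n}^{>0}$, and let $U:=N_{W_0}(\{n\})$. Then $U\in\Gr_{k+2,n-1}^{>0}$, since $\Delta_I(U)=\Delta_{I\cup\{n\}}(W_0)$. Let $u_1,\dots,u_{n-1}$ be the vectors of Definition \ref{defn_twist} for $U$, and set
$$
V_0:=\spn(u_{a-2}+u_{a-1}:a\in A_1).
$$
Then $V_0\in\A(U)$, so $V_0$ is totally nonnegative by Proposition \ref{gap_two}. For $a\in A_1$ we have $\Delta_{J_{a,k}}(V_0)=0$ by \eqref{window}. The same holds for $a\in A_2$, since $z_n$ vanishes on $V_0$. By Theorem \ref{positroids}, $V_0$ lies in the closure of $P$.

By Lemma \ref{basics}(ii), we can enlarge $W_0$ to some $W_1\in\Gr_{k+m,n}^{>0}$. Take $V\in P$ close to $V_0$, and $W\supset V$ close to $W_1$. Then $W$ is totally positive, as this is an open condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}(ii)]
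For $a\in A$, let $H_a\subset\Gr_k(W)$ be the Schubert divisor $\Delta_{J_{a,k}}=0$, which consists of the subspaces meeting $N_W(J_{a,k})$. Let $Z_W:=\bigcap_{a\in A}H_a$.

By \eqref{window}, the spaces $N_W(J_{a,k})$ are spanned by disjoint $m$-tuples of the vectors $w_i$. By Theorem \ref{twist}, for general $W$ they are therefore general subspaces of $W$, so the $H_a$ are general translates of one Schubert divisor. By Kleiman's theorem \cite{Kle} and \cite{BC}, any intersection of some of them is a normal complete intersection with rational singularities. It is also connected, and hence irreducible, since $\dim Z_W=km-k-m>0$.

By Theorem \ref{positroids}, the variety $\{(V,W):V\in Z_W\}$ is a Grassmannian bundle over the Zariski closure of $P$. So it is irreducible, and the pairs in Lemma \ref{deep_point} are Zariski dense in it. It also surjects onto $\Gr_{k+m,n}$. We may therefore choose such a pair with $W$ general and $V$ a smooth point of $Z_W$. These properties persist for all nearby $W$, with a nearby $V$. Fix such a $W$, and write $Z:=Z_W$.

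Since $V\in P$, no Pl\"ucker coordinate other than the $\Delta_{J_{a,k}}$ ($a\in A$) vanishes identically on $Z$. Normalize by $\Delta_{[k]}=1$. Near a general real point of $Z$, the functions $\Delta_{J_{a,k}}$ ($a\in A$) are part of a coordinate system. There $\D_k(W)$ is the orthant which they define if the point lies in $P$, and is empty otherwise. Hence $Z$ is a face of $\D_k(W)$, and taking boundaries successively along the $H_a$ gives the nonempty chain $\sigma:=Z\cap P$, with its boundary orientation.

Let $\mu$ be the standard volume form on the chart $\Delta_{[k]}\ne0$ of $\Gr_k(W)$. It has a pole of order $k+m$ along $\Delta_{[k]}=0$. Since $|A|=k+m$, the form
$$
\mu\cdot\prod_{a\in A}\frac{\Delta_{[k]}}{\Delta_{J_{a,k}}}
$$
has simple poles along the $H_a$, and no other zeros or poles. By adjunction, its iterated residue $\omega$ trivializes the dualizing sheaf of $Z$. As $Z$ has rational singularities, $\omega$ is holomorphic on a resolution of $Z$.

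The form $\mu$ orients $\D_k(W)$, so up to a global sign, $\omega$ induces the boundary orientation at every general point of $\sigma$. Therefore $\int_\sigma\omega\ne0$. By parts (ii) and (iii) of Lemma \ref{forms}, $\D_k(W)$ has no canonical form. Also, we can add $\omega$ to any form on the face $Z$ without changing its poles or residues, so the uniqueness in Definition \ref{defn_recursive} fails.
\end{proof}

\section{An internal boundary}\label{sec_recursive}

\noindent In this section we prove Theorem \ref{recursive}. The idea is to find a face which is locally a union of two opposite quadrants.

\begin{proof}[Proof of Theorem \ref{recursive}]
Suppose otherwise. By Lemma \ref{faces}(i), we may shrink the given gap to $4$, and shrink the blocks on each side of it until they have total size $2$. So we may assume that $n=8$ and $\{2,6\}\subseteq K\subseteq\{1,2,6,7\}$.

First let $K=\{2,6\}$. Write a flag as $V\subset U^\perp$ with $V,U\in\Gr_{2,8}$. We use the charts
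$$
V=\spn\big((a_i)_{i=1}^8,(a_ix_i)_{i=1}^8\big),\qquad U=\spn\big((b_i)_{i=1}^8,(b_iy_i)_{i=1}^8\big),
$$
where all $a_i$ and $b_i$ are nonzero, $a_1=b_1=1$, and $x_{2j-1}=y_{2j-1}=j$ for $j=1,2,3$. With $c_i:=a_ib_i$, the flag variety is defined by
\begin{equation}\label{incidence}
\sum_{i=1}^8(-1)^ic_if(x_i,y_i)=0\qquad\text{for }f\in\{1,\ x,\ xy,\ x-y\}.
\end{equation}
Let $p$ be the point where $a_i=b_i=1$ for all $i$ and $x_{2j-1}=x_{2j}=y_{2j-1}=y_{2j}=j$ for $1\le j\le4$. Set
$$
\alpha_j:=x_{2j}-x_{2j-1},\qquad\beta_j:=y_{2j}-y_{2j-1},\qquad\gamma:=c_8-c_7,\qquad\delta:=x_7-y_7.
$$
These functions vanish at $p$. The Pl\"ucker coordinates of $V$ are $a_ia_h(x_h-x_i)$, and similarly for $U$. So by Lemma \ref{basics}(iii), near $p$ the nonnegative part is defined by $\alpha_j\ge0$ and $\beta_j\ge0$ for $1\le j\le4$. The equation \eqref{incidence} for $f=x-y$ reads
\begin{equation}\label{quadrants}
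\gamma\delta+\sum_{j=1}^4c_{2j}(\alpha_j-\beta_j)=0.
\end{equation}

Consider the Jacobian matrix of \eqref{incidence} at $p$ with respect to $c_2,c_4,c_6,\beta_4$. It is block triangular, and its diagonal blocks are a $3\times3$ Vandermonde matrix and $-1$. Hence we can solve for these four variables. The functions $\alpha_1,\dots,\alpha_4,\beta_1,\beta_2,\beta_3,\gamma,\delta$ are thus part of a coordinate system at $p$. If $K$ contains $1$ or $7$, we extend $p$ by the line spanned by $(1,\dots,1)$ or by the hyperplane $(1,\dots,1)^\perp$. This adds coordinates, but no inequalities near $p$.

Let $M$ be the irreducible component through $p$ of the locus
$$
\alpha_1=\dots=\alpha_4=\beta_1=\beta_2=\beta_3=0.
$$
It is smooth at $p$, and by \eqref{quadrants} we have $c_8\beta_4=\gamma\delta$ on it. Near a real point of $M$ close to $p$ with $\gamma\delta>0$, the nonnegative part is the orthant defined by these seven coordinates. Setting them to zero one at a time shows that $M$ is a face. Points of $M$ with $\gamma\delta<0$ are not nonnegative, so near $p$ we have
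$$
M_{\ge0}=\{\gamma\delta\ge0\}.
$$

The connected set $\Fl_{K;8}^{\Delta>0}$ lies in a coordinate affine chart containing $p$, so its orientation extends to a neighborhood of $p$. Hence both quadrants of $M_{\ge0}$ receive the restriction of a single orientation of $M(\R)$ near $p$.

Now let $C\subset M$ be the component through $p$ of the divisor $\gamma=0$. It is a boundary component of $M_{\ge0}$, and $p$ is an interior point of $C_{\ge0}$. The region $M_{\ge0}$ lies on the side $\gamma>0$ of $C$ where $\delta>0$, and on the side $\gamma<0$ where $\delta<0$. So the induced orientation of $C_{\ge0}$ reverses across $\delta=0$, and is not an orientation of its interior. This contradicts Definition \ref{defn_recursive}.
\end{proof}

\begin{rmk}
Declaring $\delta=0$ to be part of the boundary of $C_{\ge0}$ does not restore the recursive axioms. The two halves of $C_{\ge0}$ induce the same orientation on it, so it occurs in the boundary chain with multiplicity $\pm2$. This is the phenomenon which led to the weighted positive geometries of \cite{DHS}.
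\end{rmk}

\end{document}
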